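\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\height}{ht}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}_\prec}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\ini}{\mathrm{in}_\prec}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Broken circuit complexes and Orlik-Terao ideals]{Short proofs for broken circuit complexes and Orlik-Terao ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B35, 05E40, 13C40, 13F55, 52C35}
\keywords{Broken circuit complex, complete intersection, linear resolution, matroid, Orlik-Terao ideal}

\begin{document}

\begin{abstract}
Le and R\"omer determined when the Stanley-Reisner ideal of a broken circuit complex, or the Orlik-Terao ideal of an arrangement, is a complete intersection. We give a short proof of their theorem. For matroids it is an induction that uses only the circuit elimination axiom. The passage to arrangements takes one application of Krull's height theorem. We also derive their classification of linear resolutions from deletion and contraction.
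\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_1,\ldots,H_n\}$ be an essential central arrangement in an $r$-dimensional vector space over a field $K$, and let $\alpha_i$ be a linear form with kernel $H_i$. The linear dependencies among the $\alpha_i$ define a simple matroid $M(\A)$ on $[n]=\{1,\ldots,n\}$. They also define an ideal of $S=K[x_1,\ldots,x_n]$. To a dependency $\sum_{i\in C}a_i\alpha_i=0$ with all $a_i\neq0$ one attaches the polynomial
\begin{equation}\label{eq:f}
\sum_{i\in C}a_i\prod_{j\in C-i}x_j,
\end{equation}
and these polynomials generate the \emph{Orlik-Terao ideal} $I(\A)$. Proudfoot and Speyer \cite{PS} showed that each ordering of the hyperplanes degenerates $I(\A)$ to the Stanley-Reisner ideal of the corresponding broken circuit complex of $M(\A)$.

Le and R\"omer \cite{LR} found out when these two ideals are complete intersections. Their main theorem has two parts. For an ordered simple matroid, the Stanley-Reisner ideal is a complete intersection exactly when all circuits arise by gluing, along trees, circuits whose broken circuits are disjoint (Theorem \ref{thm:matroid} below). For an arrangement, $I(\A)$ is a complete intersection exactly when this happens for some ordering (Theorem \ref{thm:arr}). Their proof of the first part uses a multiple elimination theorem for circuits and four lemmas on intersection graphs. For the second part they show that every subset of the generators spans a prime ideal, and then exclude two kinds of configurations by calculation.

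Quadratic complete intersections were treated independently by Denham, Garrousian and Toh\v{a}neanu \cite{DGT}. Le \cite{Le} later proved that for both ideals the Gorenstein and complete intersection properties coincide, and described the matroids that admit a suitable ordering by means of parallel connections of circuits. This gives another route to the theorem on arrangements. It passes through series-parallel networks and Stanley's inequalities for the $h$-vectors of Cohen-Macaulay domains.

The purpose of this note is to prove both parts, in full and over any field, by shorter means. There are two observations.
\begin{enumerate}[\rm(a)]
\item Suppose the minimal broken circuits are disjoint, and let $B$ be the one whose circuit has the largest least element. The induction hypothesis, applied to $M\backslash b$ for every $b\in B$, says that each circuit contains $B$ or avoids it. As a result the circuits and the trees satisfy the same recursion.
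\item Suppose $k$ generating circuits of $I(\A)$ are linked in a cycle by $k$ elements. Then the $k$ generators lie in the ideal of the corresponding $k$ variables. For a complete intersection this contradicts Krull's height theorem.
\end{enumerate}

Several ingredients come from earlier work. The recursion for circuits in (a) is the familiar one for a parallel connection \cite[Section 7.1]{O}, an operation brought into this problem in \cite{Le}; we prove the case we need. The height count in (b) is the analogue of an argument for binomial ideals due to Fischer and Shapiro \cite{FS}. The plan of showing that the generating circuits form an acyclic pattern, and then choosing an ordering that makes the leading terms coprime, is that of \cite{LR}. The acyclicity condition was studied further by Le and Mohammadi \cite{LM}. No result of \cite{DGT,Le,LM,LR} is used in our proofs.

The note is organized as follows. Section 2 fixes notation and states the background results. Section 3 gives a brief proof of the other classification in \cite{LR}, that of linear resolutions. Section 4, which does not depend on Section 3, proves the main theorem, first for matroids and then for arrangements.

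\section{Preliminaries}

Our references are \cite{O} for matroids and \cite{HH} for monomial ideals and Gr\"obner bases. We write $\CC(M)$ for the set of circuits of a matroid $M$. The circuits of the deletion $M\backslash e$ are the circuits of $M$ that avoid $e$. The \emph{elimination axiom} says that if $X\neq C$ are circuits and $e\in X\cap C$, then $(X\cup C)-e$ contains a circuit. A matroid is \emph{simple} if all its circuits have at least three elements. The uniform matroid of rank $p$ on $q$ elements is $U_{p,q}$.

Let $M$ be a matroid on $[n]$ and let $\prec$ be a linear ordering of $[n]$. Minima are always taken with respect to $\prec$, and deletions of $M$ inherit this ordering. For a non-empty set $X\subseteq[n]$ put
\[
bc(X)=X-\min X,\qquad x_X=\prod_{i\in X}x_i .
\]
The sets $bc(C)$ with $C\in\CC(M)$ are the \emph{broken circuits}. The Stanley-Reisner ideal of the broken circuit complex is
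\[
\I(M)=\big(x_{bc(C)}:C\in\CC(M)\big)\subset S.
\]
Its minimal monomial generators correspond to the inclusion-minimal broken circuits.

A proper graded ideal $I\subset S$ is a \emph{complete intersection} if it can be generated by $\height I$ homogeneous elements. For a monomial ideal this means that the minimal monomial generators are pairwise coprime. Passing to an initial ideal preserves the Hilbert series, and hence the height.

Each circuit $C$ of $M(\A)$ supports a dependency that is unique up to a scalar. Let $f_C$ be the associated polynomial \eqref{eq:f}. A monomial order is \emph{induced} by $\prec$ if $x_i$ is smaller than $x_j$ whenever $i\prec j$. For such an order the leading monomial of $f_C$ is $x_{bc(C)}$. The only fact about Orlik-Terao ideals that we need is \cite[Theorem 4]{PS}, which holds over every field by the closing remark of that paper.

\begin{theorem}[Proudfoot-Speyer]\label{thm:PS}
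For every ordering $\prec$ of $[n]$ and every induced monomial order, the polynomials $f_C$ with $C\in\CC(M(\A))$ form a Gr\"obner basis of $I(\A)$. In particular they generate $I(\A)$, and $\ini(I(\A))=\I(M(\A))$.
\end{theorem}

The remaining facts are used only in Section 3; see \cite[Section 7.4]{B} and \cite[Section 6.2]{BO}. For a matroid $M$ of rank $r$ with Tutte polynomial $T_M$, put $h_M(t)=t^rT_M(1/t,0)$. This polynomial has non-negative coefficients. If $M$ has no loops, then $S/\I(M)$ is Cohen-Macaulay of dimension $r$ with Hilbert series $h_M(t)/(1-t)^r$, and for each element $e$,
\begin{equation}\label{eq:dc}
h_M=\begin{cases}
h_{M\backslash e}&\text{if $e$ is a coloop},\\
h_{M\backslash e}+t\,h_{M/e}&\text{otherwise.}
\end{cases}
\end{equation}

\section{Linear resolutions}

The following statement combines \cite[Theorems 3.3 and 3.5]{LR}. We assume $n>r$, since otherwise both ideals are zero. The original proof appeals to the classification of broken circuit complexes with smallest $f$-vector \cite[Proposition 7.5.6]{B}. Here a single contraction takes its place.

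\begin{theorem}\label{thm:linear}
Let $(M,\prec)$ be an ordered simple matroid of rank $r<n$ on $[n]$. Let $I$ be either $\I(M)$ or the Orlik-Terao ideal of an arrangement with matroid $M$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I$ has a $p$-linear resolution;
\item $2\le p\le r$ and $M\cong U_{p,n-r+p}\oplus U_{r-p,r-p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\ini(I)=\I(M)$. So $S/I$ is Cohen-Macaulay with Hilbert series $h_M(t)/(1-t)^r$, and the graded Betti numbers of $I$ are at most those of $\I(M)$; see \cite[Section 3.3]{HH}.

(ii)$\Rightarrow$(i): The ideal $\I(M)$ is generated by all squarefree monomials of degree $p$ in $n-r+p-1$ of the variables. It has linear quotients, hence a $p$-linear resolution. Therefore $I$ has one too.

(i)$\Rightarrow$(ii): The least degree of a nonzero form in $I$, and so in $\I(M)$, is $p$. Thus a smallest circuit $C$ has $p+1$ elements, and $p\ge2$. The minimal resolution of $S/I$ has length $n-r$, so its last shift is $p+n-r-1$. This is the degree of $(1-t)^{n-r}h_M(t)$, whence $\deg h_M=p-1$.

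Let $F$ be the closure of $C$, and suppose some $e\notin F$ is not a coloop. Then $M/e$ has no loops and has $C$ as a circuit. Contract $e$ and delete the other elements outside $C$ one at a time. By \eqref{eq:dc} we get the coefficientwise inequalities
\[
h_M\ \ge\ t\,h_{M/e}\ \ge\ t\,h_{U_{p,p+1}}=t+t^2+\cdots+t^p,
\]
which contradict $\deg h_M=p-1$. So all elements outside $F$ are coloops. The restriction of $M$ to $F$ has rank $p$ and no circuit with at most $p$ elements, so it is uniform. Finally $r=p+n-|F|$, which gives (ii).
\end{proof}

For $M=M(\A)$, condition (ii) says that $\A$ is the product of a generic arrangement in dimension $p$ and a Boolean arrangement in dimension $r-p$. Equivalently, $\A$ is an iterated cone over that generic arrangement. These are the two further formulations listed in \cite[Theorem 3.5]{LR}.

\section{The complete intersection property}

\subsection{Stanley-Reisner ideals of broken circuit complexes}

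Let $(M,\prec)$ be an ordered simple matroid. We use the terminology of \cite{LR}. A family $\DD\subseteq\CC(M)$ is \emph{simple} if distinct members have disjoint broken circuits. Equivalently, two members that meet have just one common element, which is the least element of one of them. The \emph{intersection graph} of a family has the members as vertices, two being adjacent when they meet. A non-empty family $T$ is a \emph{tree} if this graph is a tree. Let $\mathcal{C}(T)$ be the set of elements that lie in exactly one member of $T$, and put
\[
\TT(\DD)=\{\mathcal{C}(T):T\subseteq\DD\text{ is a tree}\}.
\]
The first part of the main theorem is \cite[Theorem 4.1]{LR}.

\begin{theorem}\label{thm:matroid}
For an ordered simple matroid $(M,\prec)$ on $[n]$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\I(M)$ is a complete intersection;
\item the minimal broken circuits of $M$ are pairwise disjoint;
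\item $\CC(M)=\TT(\DD)$ for some simple family $\DD\subseteq\CC(M)$.
\end{enumerate}
\end{theorem}

The proof compares two recursions, one for trees and one for circuits.

\begin{lemma}\label{lem:trees}
Let $\DD$ be a non-empty simple family. Choose $C\in\DD$ with $m=\min C$ as large as possible, and put $B=C-m$ and $\DD_0=\DD-\{C\}$. Then no member of $\DD_0$ meets $B$, and
\[
\TT(\DD)=\TT(\DD_0)\cup\{C\}\cup\{(Y-m)\cup B: m\in Y\in\TT(\DD_0)\}.
\]
\end{lemma}

\begin{proof}
Let $C'\in\DD_0$. Then $bc(C')$ avoids $B$ because $\DD$ is simple, and $\min C'\notin B$ because $\min C'\preceq m$. This proves the first claim.

Now let $T\subseteq\DD_0$ be non-empty. The neighbors of $C$ in the intersection graph of $T\cup\{C\}$ are the members of $T$ that contain $m$, and any two of them form a triangle with $C$. So $T\cup\{C\}$ is a tree if and only if $T$ is a tree and exactly one member of $T$ contains $m$. The latter condition says that $m\in\mathcal{C}(T)$, and in that case $\mathcal{C}(T\cup\{C\})=(\mathcal{C}(T)-m)\cup B$.
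\end{proof}

\begin{lemma}\label{lem:circuits}
Let $C$ be a circuit of $M$, let $m\in C$ and put $B=C-m$. Assume that every circuit contains $B$ or avoids $B$, and let $\CC_0$ be the set of those that avoid $B$. Then
\[
\CC(M)=\CC_0\cup\{C\}\cup\{(Y-m)\cup B: m\in Y\in\CC_0\}.
\]
\end{lemma}

\begin{proof}
Call $B$ and $\{m\}$ the two \emph{blocks} of $C$. Every circuit contains or avoids each block, so a circuit $X\neq C$ that meets $C$ does so in exactly one block. It suffices to show that the symmetric difference $X\sd C$ is then a circuit. Indeed, $X\mapsto X\sd C$ will interchange the circuits that meet $C$ in $\{m\}$ with those that meet $C$ in $B$.

Eliminate an element of $X\cap C$ from $X$ and $C$. The resulting circuit $X'$ avoids the whole block $X\cap C$, so $X'\subseteq X\sd C$. Since $X'$ cannot be a proper subset of $X$, it contains the other block. The same step applied to $X'$ gives a circuit inside
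\[
X'\sd C=(X'-C)\cup(X\cap C)\subseteq X.
\]
That circuit must be $X$. Hence $X'\sd C=X$, that is, $X\sd C=X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
Conditions (i) and (ii) both say that the minimal monomial generators of $\I(M)$ are pairwise coprime.

(ii)$\Rightarrow$(iii): For each minimal broken circuit choose one circuit that gives rise to it. The chosen circuits form a simple family $\DD$. We prove $\CC(M)=\TT(\DD)$, for all such $M$ and $\DD$, by induction on $|\DD|$. If $\DD$ is empty, so are both sides. Otherwise take $C,m,B,\DD_0$ as in Lemma \ref{lem:trees}.

Let $b$ be any element of $B$. The members of $\DD_0$ are circuits of $M\backslash b$. A broken circuit of $M\backslash b$ is a broken circuit of $M$ that does not contain $B$, so it contains $bc(C')$ for some $C'\in\DD_0$. Thus these sets $bc(C')$ are the minimal broken circuits of $M\backslash b$. By induction,
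\[
\CC(M\backslash b)=\TT(\DD_0)\qquad\text{for every } b\in B.
\]
The sets in $\TT(\DD_0)$ avoid $B$, so a circuit that misses one element of $B$ misses all of them. Hence Lemma \ref{lem:circuits} applies, with $\CC_0=\TT(\DD_0)$. Comparing it with Lemma \ref{lem:trees} gives $\CC(M)=\TT(\DD)$.

(iii)$\Rightarrow$(ii): We claim that if $\DD$ is simple and $X\in\TT(\DD)$, then $bc(X)$ contains the broken circuit of a member of $\DD$. By Lemma \ref{lem:trees} and induction on $|\DD|$, we may assume that $X=(Y-m)\cup B$ with $m\in Y\in\TT(\DD_0)$. If $\min X\notin B$, then $bc(X)\supseteq B=bc(C)$. If $\min X\in B$, then $m\prec\min X$, so $m=\min Y$. In this case $bc(X)\supseteq Y-m=bc(Y)$, and the induction hypothesis applies to $Y$. This proves the claim.

Under (iii), the claim shows that every minimal broken circuit is the broken circuit of a member of $\DD$. These sets are pairwise disjoint.
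\end{proof}

\begin{remark}
As is noted in the course of the proof in \cite{LR}, under (ii) each minimal broken circuit $B$ comes from only one circuit. Suppose it came from $B\cup\{m\}$ and $B\cup\{m'\}$, with $m\prec m'$. Eliminating some $b\in B$ would give a broken circuit inside $(B-b)\cup\{m'\}$. A minimal broken circuit contained in it would be disjoint from $B$, and so would have at most one element. This is impossible in a simple matroid.
\end{remark}

\subsection{Orlik-Terao ideals}

The second part of the main theorem is \cite[Theorem 4.16]{LR}.

\begin{theorem}\label{thm:arr}
For an essential central arrangement $\A$ of $n$ hyperplanes, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I(\A)$ is a complete intersection;
\item for some ordering $\prec$ of $[n]$ and any induced monomial order, $\ini(I(\A))$ is a complete intersection;
\item for some ordering of $[n]$, the minimal broken circuits of $M(\A)$ are pairwise disjoint;
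\item for some ordering of $[n]$, there is a simple family $\DD$ of circuits with $\CC(M(\A))=\TT(\DD)$.
\end{enumerate}
\end{theorem}

The \emph{incidence graph} of a family $\DD$ of circuits is the bipartite graph on $[n]\sqcup\DD$ in which $i$ is joined to $C$ when $i\in C$.

\begin{lemma}\label{lem:forest}
If $I(\A)=(f_C:C\in\DD)$ and $|\DD|=\height I(\A)$, then the incidence graph of $\DD$ is a forest.
\end{lemma}

\begin{proof}
Put $h=|\DD|$. Suppose that $p_1,C_1,\ldots,p_k,C_k$ is a cycle, so that $C_i$ contains the two distinct elements $p_i$ and $p_{i+1}$, where $p_{k+1}=p_1$. Each term of $f_{C_i}$ omits only one variable of $C_i$, so $f_{C_i}\in(x_{p_i},x_{p_{i+1}})$. Therefore $I(\A)$ lies in the proper graded ideal
\[
J=(x_{p_1},\ldots,x_{p_k})+\big(f_C:C\in\DD-\{C_1,\ldots,C_k\}\big).
\]
This ideal is generated by $h$ elements, so $\height J\le h$ by Krull's height theorem.

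Now order $[n]$ with $p_1$ first. Then no broken circuit contains $p_1$, so $\I(M(\A))+(x_{p_1})$ has height $h+1$. By Theorem \ref{thm:PS} this ideal lies in $\ini(J)$. Thus $\height J\ge h+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
Conditions (ii), (iii) and (iv) are equivalent by Theorems \ref{thm:PS} and \ref{thm:matroid}. Put $h=\height I(\A)$.

(ii)$\Rightarrow$(i): The initial ideal is generated by the leading monomials of $h$ of the polynomials $f_C$. These $h$ polynomials generate $I(\A)$.

(i)$\Rightarrow$(ii): From the homogeneous generators $f_C$ extract a minimal generating set $\{f_C:C\in\DD\}$. By (i) it has $h$ elements, so the incidence graph of $\DD$ is a forest by Lemma \ref{lem:forest}. Root each component at an element of $[n]$. Order $[n]$ by increasing distance from the roots, breaking ties arbitrarily.

For $C\in\DD$, the parent of the vertex $C$ is now $\min C$, and its children form the set $bc(C)$. No vertex has two parents, so the leading monomials $x_{bc(C)}$ of our $h$ generators are pairwise coprime. By Buchberger's criterion these generators form a Gr\"obner basis. Hence $\ini(I(\A))=(x_{bc(C)}:C\in\DD)$ is a complete intersection.
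\end{proof}

\end{document}
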